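# Breakdown of the fluctuation formula in the nonreversible thermostated Lorentz gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically what becomes of the Gallavotti–Cohen fluctuation formula in the two dimensional isokinetic Lorentz gas on a square lattice in weak electric and magnetic fields. We prove a local large deviation principle for the current in the steady state of the flow. In reversible configurations the formula holds exactly in the range covered. In nonreversible ones we prove that it fails, for all lattice spacings below $2\sqrt2$ and generically for larger ones, and we compute the deviation. It starts with a cubic term produced by long flights in the corridors. Generically, it becomes as large as the linear term at currents of order $E^{3/4}|\ln E|^{3/2}$.

---

The periodic Lorentz gas (LG) with a Gaussian isokinetic thermostat is one of the few mechanical models whose nonequilibrium steady state can be constructed from the equations of motion [1]. Its reversibility can be switched off by a magnetic field, so it is a natural place to ask which laws of nonequilibrium fluctuations need that symmetry.

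The best known such law is the fluctuation formula (FF), found in simulations of shear flow [2] and derived for reversible Anosov systems [3]. It says that over a long time $t$, an average entropy production rate $\xi$ is more probable than $-\xi$ by a factor $e^{t\xi+o(t)}$. Dolowschiák and Kovács [4] tested it numerically in the LG with a magnetic field. For nonreversible configurations they saw a linear law of slope 1 with an apparently cubic correction. They left open what the correct formula is.

The closest rigorous result is that of Demers, Rey-Bellet and Zhang [5], who proved the FF for the collision map of weakly forced Lorentz gases. They assume reversibility and a finite horizon, whereas the square lattice has an infinite horizon. For infinite horizon and no magnetic field, Chernov and Dolgopyat [6] showed that the bending of long flights gives a mean current of order $E|\ln E|$. In a magnetic field, general arguments relate the fluctuations at $B$ to those at $-B$ [7], and they give relations at fixed $B$ when a reversing symmetry survives [8]. None of these results decides whether the FF holds in the nonreversible LG. We answer this question for weak fields in two dimensions.

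Our model is that of Ref. [4]. Discs of radius 1 are centered at the points of $d\mathbb Z^2$, $d>2$, leaving a free area $Q=d^2-\pi$ per cell. The particle has unit speed and is reflected elastically. Between collisions, $\dot{\mathbf p}=\mathbf E+\mathbf p\times\mathbf B-(\mathbf E\cdot\mathbf p)\mathbf p$. We write $\mathbf E=E\mathbf n$ with $|\mathbf n|=1$, $B=bE$, and $\mathbf p=\mathbf e(\theta)=(\cos\theta,\sin\theta)$. Then

$$\dot{\mathbf q}=\mathbf e(\theta),\qquad \dot\theta=\kappa(\theta)=E\,[\mathbf n\cdot\mathbf e^\perp(\theta)-b],\tag{1}$$

where $\perp$ denotes rotation by $\pi/2$. The phase space contraction rate, which is the entropy production rate, is $E\,\mathbf n\cdot\mathbf p$. Following Ref. [4], we call a configuration *reversible* if $b=0$ or if $\mathbf n$ lies along a mirror line of the lattice.

Let $v\in\mathbb Z^2$ be a primitive vector with polar angle $\theta_v$. Neighboring rows of discs parallel to $v$ are separated by a *corridor* of width $w_v=d/|v|-2$, provided that $w_v\ge0$. From now on $v$ runs over these finitely many vectors, with $v$ and $-v$ counted separately. We put $n_v=\mathbf n\cdot\mathbf e(\theta_v)$ and assume that

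$$k_v:=|\mathbf n\cdot\mathbf e^\perp(\theta_v)-b|>0\quad\text{for all }v.\tag{2}$$

This excludes only the finitely many $b$ for which straight motion along a corridor solves Eq. (1).

The observable is the averaged current $\pi_t=\mathbf n\cdot[\mathbf q(t)-\mathbf q(0)]/t$. We define

$$I(x)=-\lim_{\delta\to0}\lim_{t\to\infty}\frac1t\ln \mathrm{Prob}(|\pi_t-x|<\delta),\qquad D(x)=\frac{I(-x)-I(x)}{E}.\tag{3}$$

Thus $D$ is the large deviation version of the quantity plotted in Ref. [4], and the FF reads $D(x)=x$.

Our results are as follows. Fix $d,\mathbf n,b$ satisfying (2). There is $s_0>0$ such that statements (i)–(iv) hold for all sufficiently small $E>0$. Asymptotic symbols refer to $E\to0$.

**(i)** *The flow has a steady state, obtained as the limit of the equilibrium collision measure under the collision map. For real $|\lambda|<s_0\sqrt E$, the limit $\Lambda(\lambda)=\lim_t t^{-1}\ln\langle e^{\lambda t\pi_t}\rangle$ exists, and it is the same for the steady state and the Liouville measure. It is analytic in the complex disc of that radius. With $J=\Lambda'(0)$ and $\sigma^2=\Lambda''(0)$, uniformly in $|s|<s_0$,*

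$$\Lambda(\sqrt E s)=J\sqrt E s+E\Big[\frac{\sigma^2s^2}{2}+\Phi(s)+o(1)\Big],\qquad \Phi(s)=\sum_{j\ge3}\frac{K_js^j}{j!},\tag{4}$$

*where*

$$K_j=\frac{d}{2\pi Q}\Big(\frac4{j^2-4}+\frac{2^{j+1}}{j+2}\Big)\sum_v|v|k_vw_v\Big(n_v\sqrt{2w_v/k_v}\Big)^j,\tag{5}$$

$$\sigma^2\sim\frac{d\ln(1/E)}{4\pi Q}\sum_v|v|w_v^2,\qquad J=\frac{\sigma^2E}2-\Big(\frac{K_3}6+o(1)\Big)E^{3/2}.\tag{6}$$

*The rate function $I$ exists and is analytic on the window $|x|\le s_0\sigma^2\sqrt E/4$.*

**(ii)** *In reversible configurations, $D(x)=x$ throughout the window.*

**(iii)** *In every configuration there is $x_*\sim J$ such that, uniformly on the window,*

$$D(x)=x+\frac{x(x^2-x_*^2)}{\sigma^6E^{3/2}}\left[\frac{\Phi(s)-\Phi(-s)}{s^3}+o(1)\right],\qquad s=\frac{x}{\sigma^2\sqrt E}.\tag{7}$$

**(iv)** *If $2<d<2\sqrt2$, then in every nonreversible configuration the FF fails at all but finitely many points of the window. For arbitrary $d>2$ and any $\mathbf n$ off the mirror lines, the same is true for all but finitely many $b$.*

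The range $2<d<2\sqrt2$ contains the spacing $d=2.1$ of Ref. [4]. There the FF holds *if and only if* the configuration is reversible, and

$$K_3=\frac{4\sqrt2\,d(d-2)^{5/2}}{\pi Q}\left[\frac{n_x^3}{\sqrt{|n_y-b|}}-\frac{n_x^3}{\sqrt{|n_y+b|}}+\frac{n_y^3}{\sqrt{|n_x+b|}}-\frac{n_y^3}{\sqrt{|n_x-b|}}\right].$$

Whenever $K_3\ne0$, Eq. (7) gives, for fixed $\alpha\neq0$,

$$D'(0)-1\sim-\frac{K_3\sqrt E}{12\sigma^2},\qquad \frac{D(\alpha x_c)}{\alpha x_c}\to1+\frac{K_3}3\alpha^2,\qquad x_c=\sigma^3E^{3/4}.\tag{8}$$

The remainder of the paper contains the proof. Steps 1–5 establish a spectral gap that is uniform in $E$, although the longest flight diverges as $E\to0$. Steps 6–8 compute the leading eigenvalue and its consequences. Our norms are a variant of those of Demers and Zhang [9], with variation estimates in the spirit of Rychlik [10] replacing homogeneity strips. The only ergodic property we import is that the field-free collision map is mixing [11].

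Below, $C$ and $\gamma,\gamma_1,\ldots\in(0,1)$ denote constants depending only on $d,\mathbf n,b$. We put $L=E^{-1/2}$ and $\tau_*=d-2$.

*Step 1: long flights.* Call a trajectory segment free if it enters no disc. We claim that there is $t_0$ such that every free segment of duration $t\ge t_0$ follows a corridor of a unique type $v$, with

$$t\le CL,\qquad|\theta-\theta_v|\le C/t,\qquad \mathrm{dist}(\mathbf q,\text{corridor})\le C/t.\tag{9}$$

A free straight half-line has one of the directions $\theta_v$. Fix a small $\epsilon>0$. By compactness, if $t_0$ is large and $E$ is small, the initial direction of our segment is within $\epsilon$ of some $\theta_v$.

Let $y$ be the coordinate perpendicular to $v$. While $|\theta-\theta_v|\le\vartheta\le2\epsilon$, the particle passes abreast of a center of every row in each time interval of length $2d|v|$. It therefore stays at distance at least $1-C\vartheta$ from every line of centers, and $y$ varies by at most $d$. The deviation cannot reach $2\epsilon$: it would first stay between $\epsilon$ and $2\epsilon$ for a time $\epsilon/(CE)$, changing $y$ by more than $d$.

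By (2), $\ddot y$ thus has a fixed sign and $E/C\le|\ddot y|\le CE$. This gives $Et^2\le C$, and then $|\dot y|\le d/t+CEt\le C/t$. Taking $\vartheta=C/t$ completes (9).

Two consequences will be used often. If the segment begins or ends on a disc, the angle $\varphi$ between its direction and the normal satisfies $\cos\varphi\le Ct^{-1/2}$. Also, at most $C$ discs at a distance in $[m,m+1]$ can be reached from a given disc in one flight.

*Step 2: the collision map.* We describe a collision by the outgoing direction $u$ and the angle $\varphi\in[-\pi/2,\pi/2]$, so that the collision point has polar angle $r=u-\varphi$. Put $c=\cos\varphi$, $p=\sin\varphi$ and $d\mu=du\,dp/4\pi$. Let $T$ be the map to the next contact with a disc, whose coordinates carry the subscript 1. Let $\tau$ be the flight time and $X$ the displacement along $\mathbf n$.

During a flight,

$$a_t:=\partial\theta_t/\partial u=e^{-\mathbf E\cdot(\mathbf q_t-\mathbf q_0)}=1+O(\sqrt E).$$

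The Liouville volume $d\mathbf q\,d\theta$ equals $4\pi a_t\,d\mu\,dt$, and $T$ has Jacobian $a=a_\tau$ with respect to $\mu$. For times and centers $\mathbf z$ of size $O(L)$, the second time derivative of $|\mathbf q_t-\mathbf z|^2$ lies in $[1,3]$. In particular a flight cannot return to its initial disc, so $\tau\ge\tau_*$.

Consider a curve parametrized by $u$, with slope $\rho=dr/du\in[0,1]$. Set $\psi=\theta_\tau-r=\varphi+O(E\tau)$, $\kappa_1=\kappa(\theta_\tau)$, and

$$Y+iZ=\int_0^\tau a_te^{i(\theta_\tau-\theta_t)}dt,\qquad H=Y+\rho\cos\psi,$$

$$A=a-\kappa_1(Z+\rho\sin\psi),\qquad\Omega=(2-\kappa_1p_1)H+Ac_1 .$$

Differentiating the collision conditions $\mathbf q_\tau=\mathbf z+\mathbf e(r_1)$ and $\theta_\tau=2r_1-u_1+\pi$ gives

$$g:=-\frac{du}{du_1}=\frac{c_1}\Omega,\qquad\rho_1=\frac H\Omega,\qquad\frac{d\tau}{du_1}=p_1\rho_1+g(Z+\rho\sin\psi).\tag{10}$$

Since $E\tau^2\le C$, we have $|Z|\le C$. Up to factors $1+O(\sqrt E)$, we have $H=\tau+\rho c$, $A=1$ and $\Omega=2H+c_1$. Therefore

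$$\max(g,ag)\le\gamma,\qquad0<\rho_1<\tfrac23,\qquad|d\tau/du_1|+|dX/du_1|\le C.\tag{11}$$

Regard $H$, $A$ and $\Omega$ as functions of $(u,\varphi,\tau,\varphi_1,\rho)$. Their first partial derivatives are bounded by $C$, because $\partial_ua_t=O(Et)$, $\partial_u(\theta_\tau-\theta_t)=O(E\tau)$ and $E\tau^2\le C$. Moreover $\partial_\rho\rho_1=c_1[c+O(\sqrt E)]/\Omega^2$, so

$$|d\rho_1/du_1|\le C+(c+C\sqrt E)\,c_1^2\,\Omega^{-3}\,|d\rho/du|.$$

Fix $\eta>0$ so small that $(c_1+\eta)c_1^2\Omega^{-3}\le\gamma^3+\eta/\Omega\le\gamma^2$. For a large constant $C_*$, the conditions

$$0\le\rho\le\tfrac23,\qquad(c+\eta)|d\rho/du|\le C_*$$

are then preserved by $T$. We call an open $C^2$ curve satisfying them *admissible*. This class does not depend on $E$.

Lengths $|W|$ and integrals along curves are taken with respect to $u$. Since $d\varphi/du\ge1/3$, we have $|W|\le3\pi$. On the image of an admissible curve, the bounds above give $|dg/du_1|\le C/\tau$.

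*Step 3: cutting by grazing collisions.* The points where the next contact is tangential cut an admissible curve $W$ into *pieces*. Denote their images by $V$, and put $\mathcal N_V(\chi)=\sup_V\chi+\mathrm{Var}_V\chi$. We show that

$$\sum_V\mathcal N_V(g)\le\gamma_1+C_0|W|.\tag{12}$$

Suppose first that $W$ is short, and continue its trajectories through the discs for a time $O(L)$. Suppose one of them passes within $1+\tau_*/2$ of a center $\mathbf z$ other than the initial one. Then the angle between $\mathbf z-\mathbf q_0$ and $\mathbf e(u)$ stays below $\pi/2$ on all of $W$, so the closest approach occurs at a unique $t>0$. At that time the signed distance $\ell_{\mathbf z}=(\mathbf z-\mathbf q_t)\cdot\mathbf e^\perp(\theta_t)$ satisfies

$$d\ell_{\mathbf z}/du=-H|_{\tau=t}\le-t/2.\tag{13}$$

Hence each disc is tangent to at most two trajectories from $W$.

Consider a piece whose target disc is at a distance in $[m,m+1]$, so that $\tau$ is comparable to $m$. Step 1 and $d\varphi_1/du_1\ge1/3$ give $|V|\le Cm^{-1/2}$. Also $|W|\ge\int_Vg\ge|V|^2/(Cm)$. Thus

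$$|V|\le C\min\{m^{-1/2},(m|W|)^{1/2}\}\le C|W|^{1/4},\qquad\mathrm{Var}_Vg\le C|V|/m.$$

By (13), every cut point is a *grazing end* of an adjacent piece, meaning an end where $c_1\to0$. A piece cannot have two grazing ends, since $\varphi_1$ is strictly monotone and $V$ is short. So all pieces but at most one have a grazing end. On these, $\sup g\le\mathrm{Var}\,g$, and there are at most $C$ of them for each $m$. It follows that

$$\sum_V\mathcal N_V(g)\le\gamma+C\sum_{m\ge1}\frac{\min\{m^{-1/2},(m|W|)^{1/2}\}}m\le\gamma+C|W|^{1/4}.$$

Subdividing a general curve into short ones proves (12). It also shows that at most $C$ pieces share a target.

We also need to stay away from the cuts. For large $m$, discard the pieces whose target is farther than $m$, and remove a length $m^{-2}$ from both ends of the others. We call the remaining $O(m)$ intervals *$m$-regular*. By (9), their complement has length at most $C/m$.

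At an $m$-regular point, $c,c_1\ge m^{-2}/C$, because $\varphi$ and $\varphi_1$ are monotone with slopes at least $1/3$. The flight also misses all other discs by at least $m^{-2}/C$. Otherwise (13) would produce a tangency within the same piece. That tangency would still precede the collision, because the discs are $\tau_*$ apart.

By the implicit function theorem there is therefore a fixed integer $k\ge1$ with the following property. In the $(u,p)$ ball of radius $m^{-k}$ about an $m$-regular point there is no grazing, the target is constant, and $T,\tau,X$ are smooth with first derivatives at most $m^k$.

*Step 4: norms.* For bounded Borel functions $f$ we define

$$|f|_w=\sup_W\Big|\int_Wf\Big|,\qquad\|f\|_\parallel=\sup_W\frac{|\int_Wf|}{|W|^{1/2}},\qquad\|f\|_\perp=\sup_{W,\tilde W}\frac{|\int_Wf-\int_{\tilde W}f|}{\delta^\beta(1+C_1|W|)}.$$

All curves here are admissible. In the last supremum they lie over the same $u$ interval, and $\delta=\sup|p-\tilde p|$. We take $\beta=1/(24k)$, and $C_1$ so large that $\gamma_2=\gamma^\beta(1+C_0/C_1)<1$.

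Let $\mathcal B$ be the completion of the functions with finite $\|f\|=\|f\|_\parallel+\|f\|_\perp$, modulo those of norm zero. It contains the Lipschitz functions. We put $Uf=f\circ T$, and $U_Gf=G(\tau,X)\,f\circ T$ for a $C^1$ function $G$ on $\{|X|\le\tau\le CL\}$. Our aim is to prove

$$|U^nf|_w\le C|f|_w,\qquad\|U^nf\|\le C\gamma_3^n\|f\|+C|f|_w,\qquad\|U_G\|\le C\|G\|_{C^1}.\tag{14}$$

By linearity we may assume $1\le G\le3$ and $|\nabla G|\le1$.

For a Lipschitz function $\chi\ge0$ on $V$, let $W'$ run over the components of $\{\chi>h\}$. Then

$$\int_V\chi f=\int_0^\infty dh\sum_{W'}\int_{W'}f,\qquad\int_0^\infty dh\sum_{W'}1\le\mathcal N_V(\chi).\tag{15}$$

Applied to $\chi=c$ on the curves $r=\text{const}$, this gives $|\mu(f)|\le C|f|_w$. Next apply it to $\chi=g$. If $|\int_Wf|\le\alpha_0+\alpha_1|W|$ for all $W$, then (12) and induction give

$$\Big|\int_WU^nf\Big|\le\alpha_0(\gamma_1^n+C|W|)+\alpha_1|W|.\tag{16}$$

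This proves the first bound in (14).

Insert $2|W|^{1/2}\le h+|W|/h$ in (16) and optimize over $h$. The result is

$$\Big|\int_WU^nf\Big|\le|W|^{1/2}(\gamma_1^n+C|W|)^{1/2}\|f\|_\parallel .$$

We use this when $|W|\le\gamma_1^n$, and (16) with $\alpha_0=|f|_w$, $\alpha_1=0$ otherwise. We obtain

$$\|U^nf\|_\parallel\le C\gamma_1^{n/2}\|f\|_\parallel+C|f|_w.\tag{17}$$

By (11), $\mathcal N_V(Gg)\le C\mathcal N_V(g)$. If $R\subset W$ meets each piece in at most $C$ intervals, then (12), (15) and the Cauchy–Schwarz inequality give

$$\Big|\int_RU_Gf\Big|\le C|R|^{1/2}\|f\|_\parallel.\tag{18}$$

Now compare two curves $W,\tilde W$ at distance $\delta$. By (18) we may assume that $\delta$ is small. Put $m=\delta^{-2\beta}$, so that $m^{2k}\delta=\delta^{5/6}$. Interpolate between the curves by $(1-\alpha)p(u)+\alpha\tilde p(u)$, $0\le\alpha\le1$. The intermediate curves have $\rho\in[0,1]$, because the condition $0\le dp/du\le\sqrt{1-p^2}$ is convex.

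Start at an $m$-regular point of $W$ and increase $\alpha$ while keeping $u_1$ fixed. Since $|\partial_uu_1|\ge1$ and $|\partial_\alpha u_1|\le m^k\delta$, the point moves by $O(m^k\delta)$ and remains in the ball of Step 3. The Jacobian of $T$ gives

$$|dp_1/d\alpha|=ag\,|\tilde p-p|\le\gamma\delta.$$

Each regular interval of $W$ is thus matched with an interval of $\tilde W$. The two images $V,\tilde V$ lie over the same $u_1$ interval, at distance at most $\gamma\delta$.

The matched intervals of $\tilde W$ are disjoint, since $m^k\delta\ll m^{-2}$, and at most $C$ of them share a target. So (18) applies to the unmatched parts of both curves. They contribute at most $Cm^{-1/2}\|f\|_\parallel=C\delta^\beta\|f\|_\parallel$.

On the matched parts we replace the weight $\tilde G\tilde g$ by $Gg$. The bound $|r-\tilde r|\le C\delta^{1/2}$ and the bounded second derivatives imply $|\rho-\tilde\rho|\le C\delta^{1/4}$, since $|W|\ge m^{-2}\ge\delta^{1/4}$. Hence $u,\varphi,\tau,\varphi_1,\rho,X$ all differ by $O(\delta^{1/4})$ at matched points. By (10), so do the weights. Their difference has Lipschitz constant at most $C$, so we can apply (15) and the Cauchy–Schwarz inequality to its positive and negative parts. The total replacement error is at most $Cm\delta^{1/8}\|f\|_\parallel\le C\delta^\beta\|f\|_\parallel$.

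With equal weights, (15) bounds the remaining difference by

$$(\gamma\delta)^\beta\|f\|_\perp\sum_V\Big[\mathcal N_V(Gg)+C_1\int_VGg\Big].$$

This is at most $C\delta^\beta\|f\|_\perp$, which together with (18) proves the last bound in (14). For $G=1$, Eq. (12) gives the sharper estimate $\|Uf\|_\perp\le\gamma_2\|f\|_\perp+C\|f\|_\parallel$. Iterating it and using (17) completes (14).

*Step 5: the gap and the steady state.* We use a compactness version of the Keller–Liverani stability argument [12]. For each $\epsilon>0$ there are finitely many $h_j\in L^1(\mu)$ such that

$$|f|_w\le\epsilon\|f\|+\max_j|\mu(h_jf)|.\tag{19}$$

To see this, trim the curves so that their endpoints lie on a fine grid. By the Arzelà–Ascoli theorem, the supremum defining $|f|_w$ then reduces to finitely many curves, with error $\epsilon\|f\|/2$. Average each of these over small translations in $u$. The translates are admissible, and the averaged measure is absolutely continuous because $d\varphi/du\ge1/3$. This proves (19).

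By (19), the functions with $\|f\|\le1$ have a finite $3\epsilon$-net $\{f_i\}$ in $|\cdot|_w$. Applying (14) and (19), for every such $f$ we get

$$|U^nf-\mu(f)|_w\le C\epsilon+\max_{i,j}\big|\mu\big(h_j[f_i\circ T^n-\mu(f_i)]\big)\big|.$$

The field-free map $T_0$ preserves $\mu$ and is mixing [11]. Choose $n$ so that the maximum, computed with $T_0$, is less than $\epsilon$. As $E\to0$, we have $T^n\to T_0^n$ almost everywhere and $T_*^n\mu\le2\mu$. By Lusin's theorem, the maximum computed with $T$ is less than $2\epsilon$ for small $E$.

Equation (14) now gives $\|U^{n+l}f-\mu(f)\|\le C\gamma_3^l+C\epsilon\le1/2$ for suitable $l$ and $\epsilon$. A fixed power of $U$ therefore contracts $\mathcal B$ modulo constants. Hence, uniformly in $E$,

$$\|U^nf-\nu(f)\|\le C\gamma_4^n\|f\|,\qquad\nu(f)=\lim_n\mu(U^nf).\tag{20}$$

In particular, $T^n_*\mu$ converges weakly to a probability measure, which we also call $\nu$. Let $\mathcal S$ be the closure of the set where $c=0$ or $c_1=0$. By Step 3, its open $m^{-k}$-neighborhood meets each admissible curve in length at most $C/m$. By (16), this neighborhood has $T^n_*\mu$-measure at most $C/m$ for all $n$. Thus $\nu(\mathcal S)=0$.

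It follows that $\nu$ is invariant and that the functions $U_G^n1$ are $\nu$-almost everywhere continuous. The measure and the functional therefore agree on these functions. The steady state of the flow is $d\nu\,dt/\nu(\tau)$, $0\le t<\tau$.

*Step 6: statistics of the flights.* Integrating $1$ and $\mathbf n\cdot\mathbf p$ over the Liouville volume, and using Step 1, we find

$$\mu(\tau)=Q/2+O(\sqrt E),\qquad\mu(X)=O(\sqrt E),\qquad\mu(\tau>m)\le Cm^{-2}.\tag{21}$$

Let $F_v(t)$ be the Liouville volume of the points in a cell that begin a free segment of type $v$ and duration $t\ge t_0$. If $1_v$ is the indicator of flights of type $v$, then

$$F_v(t)=4\pi[1+O(\sqrt E)]\,\mu\big((\tau-t)_+1_v\big)\le C/t.$$

Let $t\to\infty$ with $Ek_vt^2\to h$, and write the initial direction as $\theta_v+\vartheta/t$. The transverse coordinate at time $\alpha t$ converges uniformly to $y+\vartheta\alpha\pm h\alpha^2/2$, $0\le\alpha\le1$. If this parabola stays inside the open corridor, the segment is eventually free. If it leaves the closed corridor, (9) shows that the segment is eventually not free. The corridor has length $d|v|$ per cell, so dominated convergence gives

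$$tF_v(t)\to d|v|\,\mathcal A(w_v,h).\tag{22}$$

Here $\mathcal A(w,h)$ is the area of the set of $(y,\vartheta)$ for which the parabola stays in $(0,w)$.

A parabola with midpoint slope $\vartheta'$ has oscillation $|\vartheta'|$ if $|\vartheta'|\ge h/2$, and $(|\vartheta'|+h/2)^2/2h$ otherwise. Integrating $(w-\text{oscillation})_+$ over $\vartheta'$, we obtain, with $\hat t=\sqrt{h/2w}$,

$$\mathcal A(w,h)=w^2\times\begin{cases}1-\hat t^4/6,&\hat t\le1,\\ 8\hat t/3-2\hat t^2+\hat t^4/6,&1\le\hat t\le2,\\0,&\hat t\ge2,\end{cases}$$

and $\mathcal A(0,h)=0$. For $j\ge3$, direct integration yields

$$j(j-1)\int_0^\infty t^{j-3}\mathcal A(w_v,k_vt^2)\,dt=\Big(\frac4{j^2-4}+\frac{2^{j+1}}{j+2}\Big)k_vw_v\Big(\frac{2w_v}{k_v}\Big)^{j/2}.$$

Now use $\tau^j=j(j-1)\int_0^\infty t^{j-2}(\tau-t)_+dt$, together with $X=n_v\tau+O(1)$ on flights of type $v$. Dominated convergence gives

$$E^{j/2-1}\frac{\mu(X^j)}{\mu(\tau)}\to K_j\quad(j\ge3),\qquad\frac{\mu(X^2)}{\mu(\tau)}\sim\frac{d\ln L}{\pi Q}\sum_v|v|w_v^2n_v^2.\tag{23}$$

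For $j=2$ we used (22) with $t=L^\alpha$, $0<\alpha<1$, and $h=0$. By square symmetry, $n_v^2$ may be replaced by $1/2$ in the last sum. Put $\Psi(z)=e^z-1-z-z^2/2$. Since $\mu(\tau^j)\le C^jL^{j-2}$ for $j\ge3$, we have

$$\frac{\mu(\Psi(\sqrt EsX))}{E\,\mu(\tau)}\to\Phi(s)\tag{24}$$

uniformly for bounded $s$.

We must also control pairs of long flights, as is familiar from the field-free problem [13]. Let $N=O(\ln(1/E))$, $\tau_j=\tau\circ T^j$ and $X_j=X\circ T^j$. For $j\le N+1$,

$$d(T^j_*\mu)/d\mu=1+O(N\sqrt E).\tag{25}$$

On $T\{\tau>m\}$ we have $c\le Cm^{-1/2}$, and the incoming direction $\theta_{\rm in}$ is within $C/m$ of some $\theta_v$. The curves $\theta_{\rm in}=\text{const}$ are admissible, with $\rho=1/2$, and $d\mu=c\,du\,d\theta_{\rm in}/8\pi$. By (9) and (16), the set $\{\tau_n>m'\}$ meets each of them in length at most $C/m'$, for every $n\ge0$. Hence, for $i<j\le N$ and $m,m'\ge1$,

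$$\mu(\tau_i>m,\ \tau_j>m')\le C\min\{m^{-3/2}m'^{-1},m'^{-2}\}\le C(mm')^{-6/5}.$$

Integrating, and using $\tau\le CL$, we get for $i\ne j$

$$\mu\big((\tau_i\tau_j)^{7/6}\big)\le C,\qquad\mu(\tau_i^2\tau_j)\le CL^{5/6}.\tag{26}$$

Finally, let $1\le n\le N$ and $m=\gamma_4^{-n/3}$. Let $\hat X$ be $X$ cut off smoothly between $\tau=m$ and $\tau=2m$. By (26), replacing $X$ by $\hat X$ changes $\mu(XX_n)$ by $O(m^{-1/6})$. By (14) and (20),

$$\mu(\hat X\,\hat X\circ T^n)=\mu(U_{\hat X}U^{n-1}U_{\hat X}1)=\mu(\hat X)\nu(\hat X)+O(m^2\gamma_4^n).$$

Here $\mu(\hat X)=O(\sqrt E+1/m)$ and $\nu(\hat X)=\mu(U^n\hat X)+O(m\gamma_4^n)=O(1)$. Thus $\mu(XX_n)=O(\gamma_4^{n/18}+\sqrt E)$. With (25) and (26), this gives

$$\sum_{j<N}\mu(X_jX_N)=O(1).\tag{27}$$

*Step 7: the generating function.* Take $G=e^{\lambda X-\zeta\tau}$ with complex $|\lambda|,|\zeta|<s_0\sqrt E$. By (14), $\|U_G-U\|\le Cs_0$. For small $s_0$, Eq. (20) and analytic perturbation theory [14] give

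$$U_G^n=e^{nP(\lambda,\zeta)}[\Pi+O(\gamma_5^n)].\tag{28}$$

The function $P$ is analytic with $P(0,0)=0$, and the projection $\Pi$ is within $Cs_0$ of $f\mapsto\nu(f)$.

Put $S_n=\sum_{j<n}X_j$, $t_n=\sum_{j<n}\tau_j$ and $M_n=\mu(e^{\lambda S_n-\zeta t_n})=\mu(U_G^n1)$. Let $N$ be the least integer with $\gamma_5^N\le E^2$. Then $P=\ln(M_{N+1}/M_N)+O(E^2)$. Keeping $\gamma_5$ fixed, decrease $s_0$ so that $e^{|\lambda|t_{N+1}}\le E^{-1/100}$. For $n=N,N+1$ and $|\zeta|\le E^{5/6}$, we claim that

$$M_n=1-n\zeta\mu(\tau)+\lambda\mu(S_n)+\tfrac12\lambda^2\mu(S_n^2)+n\mu(\Psi(\lambda X))+O(E^{21/20}).\tag{29}$$

First, replacing $e^{\lambda S_n-\zeta t_n}$ by $e^{\lambda S_n}-\zeta t_n$ costs at most $CE^{4/3-1/100}t_n^2$, and $\mu(t_n^2)\le CN^3$.

Second, expand the powers of $S_n$ in $\Psi(\lambda S_n)$. A nonconstant word of at least three indices contains a nonconstant block of three consecutive indices. Therefore

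$$\Big|\Psi(\lambda S_n)-\sum_{j<n}\Psi(\lambda X_j)\Big|\le|\lambda|^3e^{|\lambda|t_n}\Big(t_n^3-\sum_{j<n}\tau_j^3\Big).$$

By (26), the mean of the right side is $O(N^3E^{13/12-1/100})$.

Third, (25) allows us to replace $\tau_j$ and $\Psi(\lambda X_j)$ by $\tau$ and $\Psi(\lambda X)$ within the stated error. This proves (29).

By (21) and (25), $M_n-1=O(NE^{5/6})$. Taking logarithms, we find

$$P=-\zeta\mu(\tau)+\lambda\mu(X_N)+\frac{\lambda^2}2\Big[\mu(X_N^2)+2\sum_{j<N}\mu(X_jX_N)\Big]+\mu(\Psi(\lambda X))+O(E^{21/20}).$$

The first term dominates on $|\zeta|=E^{5/6}$. By Rouché's theorem, $P$ has a unique zero $\zeta=\Lambda(\lambda)$ inside this circle. It is analytic, real for real $\lambda$, and vanishes at $\lambda=0$. Cauchy's estimates for the error term, together with (25) and (27), give

$$\Lambda(\lambda)=J\lambda+\frac{\sigma^2\lambda^2}2+\frac{\mu(\Psi(\lambda X))}{\mu(\tau)}+O(E^{21/20}),\qquad\sigma^2=\frac{\mu(X^2)}{\mu(\tau)}+O(1).$$

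With (23) and (24), this proves (4) and the first part of (6).

It remains to identify $\Lambda$ with the generating function of the flow. Fix $E$ and a real $\lambda$, and put $\zeta=\Lambda(\lambda)$. Flights are bounded, so at the cost of a bounded factor we may start at a collision distributed by $\mu$ or $\nu$. For either measure, (28) shows that $\langle e^{\lambda S_n-\zeta t_n}\rangle$ is bounded above and away from zero. Summing over the $O(t)$ possible numbers of collisions gives $\langle e^{\lambda t\pi_t}\rangle\le O(t)\,e^{\zeta t}$.

For the lower bound, tilt the measure by $e^{\lambda S_n-\zeta t_n}$. By (28) and Chernoff's inequality, $t_n/n$ converges in tilted probability to $\hat\tau=-\partial_\zeta P\ge\tau_*$. Take $n=\lfloor t/\hat\tau\rfloor$. The speed is one, so $|t\pi_t-S_n|\le|t-t_n|$. Restricting to $|t-t_n|\le\epsilon t$ and then letting $\epsilon\to0$ gives $\langle e^{\lambda t\pi_t}\rangle\ge e^{\zeta t-o(t)}$, as required.

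*Step 8: the fluctuation formula.* Reversing a trajectory changes $b$ to $-b$ and $\pi_t$ to $-\pi_t$, and the flow has Jacobian $e^{-Et\pi_t}$. The change of variables of Evans and Searles [15] in the Liouville average therefore gives the field reversal relation (cf. Ref. [7])

$$\Lambda_b(\lambda)=\Lambda_{-b}(-E-\lambda).\tag{30}$$

Note that (2) also holds for $-b$. In particular $\Lambda(-E)=0$. The error term in (4) is analytic and vanishes to third order at $s=0$, so it is $o(|s|^3)$. Setting $s=-\sqrt E$ gives the second part of (6).

Since $\sigma^2\to\infty$, Eq. (4) shows that $\Lambda$ is strictly convex for $|\lambda|\le s_0\sqrt E/2$. By the Gärtner–Ellis tilting argument [16], the limit (3) exists at $x=\Lambda'(\lambda)$ and equals $\lambda x-\Lambda(\lambda)$. For complex $x=\sigma^2\sqrt Es$ with $|s|\le s_0/3$, this equation has a unique analytic solution in that disc,

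$$\lambda/\sqrt E=(x-J)/(\sigma^2\sqrt E)+O(\sigma^{-2}).$$

Substitution gives $I(x)=(x-J)^2/2\sigma^2-E\Phi(s)+o(E)$, which completes (i). Using (6), we obtain, uniformly on this complex disc,

$$D(x)-x=\Phi(s)-\Phi(-s)+o(1).\tag{31}$$

If $\mathbf n$ lies along a mirror line, reflection in that line changes $b$ to $-b$ while preserving $\pi_t$ and the Liouville measure. So $\Lambda_b=\Lambda_{-b}$ in every reversible configuration. In general, (30) implies

$$E\,[D(x)-x]=I_{-b}(x)-I_b(x),\tag{32}$$

and (ii) follows.

The right side of (32) is nonnegative at $J_b$ and nonpositive at $J_{-b}$. It therefore has a zero $x_*$ between them, and $x_*\sim J$ by (6). The odd function $D(x)-x$ thus vanishes at $s=0$ and at $s=\pm s_*$, where $s_*\sim\sqrt E/2$. Divide (31) by $s(s^2-s_*^2)$. The quotient is analytic, and on the circle $|s|=s_0/4$ it converges uniformly to $[\Phi(s)-\Phi(-s)]/s^3$. By the maximum principle it converges inside as well. This is (iii).

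For (iv) it suffices to find an odd $j$ with $K_j\ne0$. Then, by (31), $D(x)-x$ is a nonzero analytic function, and it has finitely many zeros in the window.

Let $2<d<2\sqrt2$, so that $v=\pm(1,0),\pm(0,1)$, and let $\mathbf n$ be off the mirror lines. By symmetry we may assume $n_x>n_y>0$. If all odd $K_j$ vanish, then (5) and a Vandermonde determinant show that the measure

$$\sum_vn_v^2\,\delta_{n_v/\sqrt{k_v}}$$

is symmetric about zero. On each half-line it consists of the two unequal masses $n_x^2$ and $n_y^2$, possibly at the same point. Symmetry therefore forces $k_{(1,0)}=k_{(-1,0)}$. This means $|n_y-b|=|n_y+b|$, so $b=0$.

For arbitrary $d$, the constant $K_3$ is a positive multiple of

$$\sum_v|v|\,w_v^{5/2}\,n_v^3\,\big|b-\mathbf n\cdot\mathbf e^\perp(\theta_v)\big|^{-1/2}.$$

The singularity in $b$ coming from $v=(1,0)$ can be canceled only by a vector $v'$ whose direction is the mirror image of $v$ in the line perpendicular to $\mathbf n$. Since $|v|w_v^{5/2}$ decreases strictly with $|v|$, cancellation requires $|v'|=1$. That would put $\mathbf n$ on a mirror line. So on each interval between the excluded values of $b$, the sum is an algebraic function whose continuation is singular. It is thus not identically zero and has finitely many zeros. This proves (iv).

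In conclusion, the FF in the weakly driven square lattice LG does depend on reversibility. Without it, flights running in opposite directions along a corridor are bent by different amounts and reach different lengths. This produces a cubic term of the kind seen in Ref. [4], and Eqs. (5) and (7) give that term and all higher ones to leading order. When $K_3\neq0$, the slope at the origin differs from 1 as well, but only by an amount of order $\sqrt E/|\ln E|$. Our proof gives no explicit bound on the admissible field strength, so it does not reach the particular fields simulated in Ref. [4]. Strong fields, fluctuations beyond our window, and the three dimensional gas are not treated here.

---

[1] N. I. Chernov, G. L. Eyink, J. L. Lebowitz and Ya. G. Sinai, Commun. Math. Phys. **154**, 569 (1993).

[2] D. J. Evans, E. G. D. Cohen and G. P. Morriss, Phys. Rev. Lett. **71**, 2401 (1993).

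[3] G. Gallavotti and E. G. D. Cohen, Phys. Rev. Lett. **74**, 2694 (1995).

[4] M. Dolowschiák and Z. Kovács, *Fluctuation formula for nonreversible dynamics in the thermostated Lorentz gas*, arXiv:nlin/0106005.

[5] M. F. Demers, L. Rey-Bellet and H.-K. Zhang, Commun. Math. Phys. **363**, 699 (2018); arXiv:1712.01112.

[6] N. Chernov and D. Dolgopyat, Russian Math. Surveys **64**, 651 (2009).

[7] K. Saito and Y. Utsumi, Phys. Rev. B **78**, 115429 (2008). For consequences of the identity $\Lambda(-E)=0$ alone, see H. Förster and M. Büttiker, Phys. Rev. Lett. **101**, 136805 (2008).

[8] A. Coretti, L. Rondoni and S. Bonella, *Fluctuation relations for systems in constant magnetic field*, arXiv:2005.03927.

[9] M. F. Demers and H.-K. Zhang, J. Mod. Dyn. **5**, 665 (2011); Commun. Math. Phys. **324**, 767 (2013).

[10] M. Rychlik, Studia Math. **76**, 69 (1983).

[11] Ya. G. Sinai, Russian Math. Surveys **25**, 137 (1970); N. Chernov and R. Markarian, *Chaotic Billiards* (AMS, 2006), Chap. 6.

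[12] G. Keller and C. Liverani, Ann. Scuola Norm. Sup. Pisa Cl. Sci. **28**, 141 (1999).

[13] P. M. Bleher, J. Stat. Phys. **66**, 315 (1992); D. Szász and T. Varjú, J. Stat. Phys. **129**, 59 (2007).

[14] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1976), Chap. VII.

[15] D. J. Evans and D. J. Searles, Phys. Rev. E **50**, 1645 (1994).

[16] A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed. (Springer, 1998), Sec. 2.3.
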